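\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{para}[equation]{}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\calL{\mathcal L}
\newcommand\calR{\mathcal R}
\newcommand\hh{\mathcal H}
\newcommand\xx{\mathcal X}
\newcommand\yy{\mathcal Y}
\newcommand\rH{\mathrm H}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hodge}{Hodge}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
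\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Singularities of normal functions by Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brosnan, Fang, Nie and Pearlstein, following Green and Griffiths, showed
that the Hodge conjecture is equivalent to the existence of singularities
of the normal functions attached to primitive Hodge classes. We give a
proof in which perverse sheaves, mixed Hodge modules and the decomposition
theorem are replaced by one Morse function and the Picard--Lefschetz
formula for a single node. The argument works over $\ZZ$. It shows that,
in a sufficiently ample linear system, the singularity at a hypersurface
has the same order as the restriction of the Hodge class to that
hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety of dimension $2n$, with
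$n\geq 1$, and let $\calL$ be a very ample line bundle on $X$. A point
$p\in|\calL|$ defines a hypersurface $X_p$, which is smooth when $p$ lies
in the complement $S$ of the dual variety. The intermediate Jacobians of
these smooth hypersurfaces form a bundle of tori $E/\hh_\ZZ$ over $S$.
Here $E$ is the vector bundle with fibers $\rH^{2n-1}(X_p,\CC)/F^n$, and
$\hh_\ZZ$ is the local system of lattices given by integral cohomology.
The obstruction to lifting a continuous section $\nu$ of $E/\hh_\ZZ$ to
$E$ is a class $\cl_\ZZ(\nu)\in\rH^1(S,\hh_\ZZ)$. For $p\in|\calL|$, its
germ
\begin{equation}
\sigma_{\ZZ,p}(\nu)\in\colim_{W\ni p}\rH^1(W\cap S,\hh_\ZZ)
\end{equation}
is the \emph{singularity} of $\nu$ at $p$. It vanishes exactly when $\nu$
has a continuous lift over $W\cap S$ for some analytic neighborhood $W$ of
$p$.

Let $\zeta\in\rH^{2n}(X,\ZZ(n))$ be a Hodge class which is
\emph{primitive}, meaning that $c_1(\calL)\cup\zeta=0$. For $p\in S$ the
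Gysin map $\rH^{2n}(X_p,\ZZ)\to\rH^{2n+2}(X,\ZZ)$ is an isomorphism, so
$\zeta$ vanishes on $X_p$. Hence any Deligne cohomology class
$\omega\in\rH^{2n}_{\mathcal D}(X,\ZZ(n))$ lifting $\zeta$ restricts to a
point of the intermediate Jacobian of $X_p$. These points form a normal
function $\nu(\omega,\calL)$ on $S$. As in \cite{BFNP}, the class $\zeta$
is called \emph{singular on $|\calL|$} if
$\sigma_{\ZZ,p}(\nu(\omega,\calL))$ is non-torsion for some $\omega$ and
some $p$.

\begin{conjecture}\label{c.Main}
Each non-torsion primitive Hodge class $\zeta\in\rH^{2n}(X,\ZZ(n))$ is
singular on $|\calL^k|$ for some $k\geq 1$.
\end{conjecture}

Our purpose is to give a simple proof of the main theorem of Brosnan,
Fang, Nie and Pearlstein \cite{BFNP}.

\begin{theorem}\label{t.Main}
The Hodge conjecture for all smooth projective complex varieties is
equivalent to Conjecture~\ref{c.Main} for all pairs $(X,\calL)$.
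\end{theorem}

The difficulty is to show that a class which is non-zero on a singular
hypersurface $X_p$ is detected by the smooth hypersurfaces near $X_p$.
Green and Griffiths \cite{GG}, who introduced these singularities, reduce
to nodal $X_p$ by a theorem of Thomas \cite{Th}, which rests on Kleiman's
smoothing of cycles, and they resolve the singularities of the dual
variety. Three later arguments allow arbitrary $X_p$. That of \cite{BFNP}
uses mixed Hodge modules, the decomposition theorem and a weak Lefschetz
theorem for perverse sheaves. De Cataldo and Migliorini \cite{dCM} use the
decomposition theorem and relative hard Lefschetz. Beilinson \cite{Be}
uses the Fourier--Radon transform of perverse sheaves, again together with
the decomposition theorem.

We also allow arbitrary $X_p$, but use only classical Lefschetz theory and
Morse theory on the manifold $X$. The three arguments just mentioned need
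rational coefficients. Ours does not, and so the intermediate result is
sharper.

\begin{theorem}\label{t.Order}
Suppose that the smooth members of $|\calL|$ have middle Betti number
greater than $b_{2n-1}(X)$. Let $\zeta$ and $\omega$ be as above. Then, for
every $p\in|\calL|$, the singularity $\sigma_{\ZZ,p}(\nu(\omega,\calL))$
has the same order, finite or infinite, as
$\zeta|_{X_p}\in\rH^{2n}(X_p,\ZZ(n))$.
\end{theorem}

The idea is to take a generic section $s$ of $\calL$ close to an equation
of $X_p$, and to let a ball grow around $s$ in $\rH^0(X,\calL)$. The
hypersurfaces parametrized by the ball sweep out a sublevel set of the
function $|s|$ on $X$. This set acquires a $2n$-cell only when the boundary
of the ball is tangent to the discriminant. Because $s$ is generic, the
point of tangency is a hypersurface with one node, and the cell is its
Lefschetz thimble. If the singularity is zero, the Picard--Lefschetz
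formula shows that $\zeta$ stays zero as each thimble is attached. The
sublevel set eventually contains $X_p$, so $\zeta$ vanishes on $X_p$. The
singular points of $X_p$ are never examined.

Several ingredients are borrowed. The function $|s|$ is the one in Bott's
proof of the hyperplane theorem \cite{Bo}. The relation between its
critical points and the discriminant is a Hermitian form of the duality
for distance functions in \cite[Theorem~5.2]{DHOST}. Extending a class
over growing balls is the method of \cite[Proposition~2.7.2]{KS}. The
study of primitive classes through relative cohomology and tubes over
loops appears in work of Schnell \cite{Sch} and Clemens \cite{Cl}, and
singularities are related to vanishing cycles in \cite{GG} and \cite{Sa}.
To our knowledge, the proof in \S\ref{s.Morse} and the integral form of
Theorem~\ref{t.Order} are new.

In \S\ref{s.NF} we translate the vanishing of a singularity into topology.
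In \S\ref{s.Van} we treat a single node. The Morse theory, and the proof
of Theorem~\ref{t.Order}, occupy \S\ref{s.Morse}. In \S\ref{s.HC} we
deduce Theorem~\ref{t.Main} by a known induction on dimension, which we
write out in full. As in \cite{BFNP} and \cite{dCM}, that induction uses
resolution of singularities and one result of Deligne's mixed Hodge theory.

\subsection*{Notation}
Tate twists are suppressed. Until \S\ref{s.HC}, homology and cohomology
have integer coefficients unless others are shown. We put
$V=\rH^0(X,\calL)$ and write $X_t$ for the zero scheme of $t\in V$. The
non-zero $t$ with $X_t$ smooth form a Zariski open subset $U\subset V$.
For $W\subset U$ we put $\xx_W=\{(x,t)\in X\times W: t(x)=0\}$. A section
$q\in V$ is \emph{one-nodal} if $X_q$ has exactly one singular point and
this point is an ordinary double point.

\section{Normal functions and relative cohomology}\label{s.NF}

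\begin{para}
By Ehresmann's theorem the pair $(X\times U,\xx_U)$ is locally trivial
over $U$. The groups $\rH^{2n}(X,X_t)$ therefore form a local system
$\calR$ on $U$. They are torsion free, since $\rH_j(X,X_t)=0$ for $j<2n$ by
weak Lefschetz. A \emph{flat lift} of $\zeta\in\rH^{2n}(X)$ over an open
set $W\subset U$ is a section $v$ of $\calR$ over $W$ such that each $v_t$
maps to $\zeta$.
\end{para}

\begin{proposition}\label{p.Lift}
Let $\zeta$ be a primitive Hodge class, let $\omega$ be a Deligne class
lifting it, and put $\nu=\nu(\omega,\calL)$. Let $f\in V$ be an equation
for $p\in|\calL|$.
\begin{enumerate}
\item If $\zeta|_{X_f}=0$, then $\sigma_{\ZZ,p}(\nu)=0$.
\item If $\sigma_{\ZZ,p}(\nu)=0$, then $\zeta$ has a flat lift over
$\Omega\cap U$ for some open neighborhood $\Omega$ of $f$ in $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pull $\nu$ back to $U$. Since $V\setminus\{0\}\to|\calL|$ has a local
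section through $f$, the singularity vanishes if and only if $\nu$ lifts
continuously to $E$ over some $\Omega\cap U$.

We recall the standard description of these lifts. The Deligne complex is
the shifted cone of $\ZZ\oplus F^n\Omega_X^\bullet\to\Omega_X^\bullet$
\cite[\S2]{EV}. So, using smooth singular cochains, we may represent
$\omega$ by a triple $(a,b,\gamma)$. Here $a$ is an integral cocycle
representing $\zeta$, $b$ is a closed $2n$-form in $F^n$, and $\gamma$ is
a complex cochain with $d\gamma=a-b$. For $t\in U$ the form $b|_{X_t}$ is
exact. It has a primitive $\beta_t\in F^n$ depending smoothly on $t$,
namely $\bar\partial^*G(b|_{X_t})$, where $G$ is the Green operator for
the restriction to $X_t$ of a K\"ahler metric on $X$. The lifts of
$\nu(t)$ to $E_t$ are the classes
\[
\ell_t(u)=[\gamma|_{X_t}-u+\beta_t]\in\rH^{2n-1}(X_t,\CC)/F^n,
\]
where $u$ runs over the integral cochains on $X_t$ with $du=a|_{X_t}$.

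Suppose that $u$ is an integral cochain on $\xx_W$ whose coboundary is the
pull-back of $a$. Then $t\mapsto\ell_t(u|_{X_t})$ is a continuous lift
over $W$. Indeed, $d(\gamma-u)=-b$, so the value of $\gamma-u$ on a moving
cycle changes by the integral of $-b$ over the chain swept out. If $W$ is
a small ball in $U$, then $\xx_W$ retracts onto a fiber and such a $u$
exists. Moreover every continuous lift over such a ball arises in this
way, because two continuous lifts differ by a section of $\hh_\ZZ$.

(1) Triangulating $(X,X_f)$, choose an open neighborhood $N$ of $X_f$
which deformation retracts onto $X_f$. Then $a|_N=du$ for an integral
cochain $u$ on $N$. For $t$ near $f$ we have $X_t\subset N$, and
$t\mapsto\ell_t(u|_{X_t})$ is the required lift.

(2) A pair $(a,u)$ with $du=a|_{X_t}$ defines a class in
$\rH^{2n}(X,X_t)$ which maps to $\zeta$. This class depends only on
$\ell_t(u)$. For if $\ell_t(u)=\ell_t(u')$, then the integral class
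$[u-u']$ has complexification in $F^n\cap\overline{F^n}=0$. It is thus
torsion, and maps to zero in the torsion free group $\rH^{2n}(X,X_t)$.
A continuous lift of $\nu$ over $\Omega\cap U$ therefore determines
classes $v_t$ mapping to $\zeta$. Over a small ball $W$ they are the
restrictions of one class in $\rH^{2n}(X\times W,\xx_W)$, so they form a
section of $\calR$.
\end{proof}

\section{Vanishing cycles}\label{s.Van}

The facts recalled in \ref{p.Node} and \ref{p.Lef} are classical Lefschetz
theory; see \cite{La} or \cite[Chapters 2 and 3]{Vo}.

\begin{para}\label{p.Node}
Let $q$ be one-nodal with node $x$, and let $e\in V$ satisfy $e(x)\neq0$.
By the holomorphic Morse lemma, there are coordinates centered at $x$ in
which $q/e=-\sum z_j^2$. For small $\eps>0$ we have $q+\lambda e\in U$
whenever $0<|\lambda|\leq\eps$. Put $t=q+\eps e$. The \emph{thimble}
\[
\Delta=\Bigl\{z\in\RR^{2n}:\sum z_j^2\leq\eps\Bigr\}\subset X
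\]
has its boundary in $X_t$, and $\delta=[\partial\Delta]\in\rH_{2n-1}(X_t)$
is the \emph{vanishing cycle}. By setting $\lambda=\sum z_j^2$, we may also
regard $\Delta$ as a subset of the total space
\[
M=\{(y,\lambda)\in X\times\CC: |\lambda|\leq\eps,\ (q+\lambda e)(y)=0\}.
\]
The group $\rH_{2n}(M,X_t)$ is generated by $\Delta$. The monodromy $T$
around the circle $|\lambda|=\eps$ acts on $\rH_{2n-1}(X_t)$ by the
Picard--Lefschetz formula
$T\alpha=\alpha\pm\langle\alpha,\delta\rangle\delta$.
\end{para}

\begin{para}\label{p.Lef}
For $t\in U$, the \emph{vanishing homology} is
\[
K_t=\ker\bigl(\rH_{2n-1}(X_t,\QQ)\to\rH_{2n-1}(X,\QQ)\bigr)
   =\partial\,\rH_{2n}(X,X_t;\QQ).
\]
It has dimension $b_{2n-1}(X_t)-b_{2n-1}(X)$, and by hard Lefschetz the
intersection form is non-degenerate on it. It is spanned by the vanishing
cycles of a Lefschetz pencil. The one-nodal sections form a Zariski open
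subset of the irreducible variety $V\setminus U$, and their vanishing
cycles are all conjugate, up to sign, under parallel transport in $U$.

Consequently, if the vanishing homology is non-zero, then one-nodal
sections exist and every vanishing cycle is non-zero in $K_t$. Note that
$K_t\neq0$ is the hypothesis of Theorem~\ref{t.Order}.
\end{para}

\begin{lemma}\label{l.Ample}
For all large $k$, the vanishing homology of $\calL^k$ is non-zero.
\end{lemma}

\begin{proof}
Put $h=c_1(\calL)$. A smooth member of $|\calL^k|$ has Euler
characteristic $\int_X c(X)\,kh/(1+kh)$. This is a polynomial in $k$ with
leading term $-k^{2n}\int_Xh^{2n}$. By weak Lefschetz and Poincar\'e
duality, only the middle Betti number of the hypersurface depends on $k$.
That number therefore tends to infinity.
\end{proof}

\begin{lemma}\label{l.Thimble}
Suppose that the vanishing homology is non-zero. In the situation
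of~\ref{p.Node}, every $T$-invariant class $v\in\rH^{2n}(X,X_t)$ satisfies
$v(\Delta)=0$.
\end{lemma}

\begin{proof}
By~\ref{p.Lef} there is a $\Gamma\in\rH_{2n}(X,X_t)$ with
$\langle\partial\Gamma,\delta\rangle\neq0$. Transport around the circle
adds to $\Gamma$ the tube swept out by $\partial\Gamma$. This tube is the
image of a relative cycle of $(M,X_t)$, so $T\Gamma-\Gamma=m\Delta$ for an
integer $m$. Taking boundaries gives
$m\delta=\pm\langle\partial\Gamma,\delta\rangle\delta$, and $\delta$ is
not torsion, so $m\neq0$. Finally
$m\,v(\Delta)=v(T\Gamma)-v(\Gamma)=0$.
\end{proof}

\section{Morse theory}\label{s.Morse}

Throughout this section the vanishing homology is assumed to be non-zero.
Our goal is the following purely topological statement.

\begin{theorem}\label{t.Flat}
Let $\zeta\in\rH^{2n}(X)$ and let $\Omega\subset V$ be open. If $\zeta$
has a flat lift over $\Omega\cap U$, then $\zeta|_{X_f}=0$ for every
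$f\in\Omega$.
\end{theorem}

\begin{para}
Fix a Hermitian inner product on $V$. For $x\in X$, let $V_x\subset V$ be
the hyperplane of sections vanishing at $x$. For $s\in V$ define
\[
\varphi_s:X\to\RR,\qquad\varphi_s(x)=\dist(s,V_x).
\]
If $x\in X_t$ then $t\in V_x$. Hence
\begin{equation}\label{e.Sweep}
\varphi_s\leq\|s-t\|\quad\text{on }X_t.
\end{equation}
Given $x$, choose a unit vector $e\perp V_x$ and an orthonormal basis
$(g_i)$ of $V_x$. For $y$ near $x$, the hyperplane $V_y$ is the kernel of
the linear form $t\mapsto(t/e)(y)$. So near $x$ we have
\begin{equation}\label{e.Local}
\varphi_s=\frac{|s/e|}{\bigl(1+\sum|g_i/e|^2\bigr)^{1/2}}\leq|s/e|.
\end{equation}
Thus $\varphi_s$ is the Fubini--Study norm of $s$. It is continuous, and
smooth off its zero set $X_s$. The denominator in \eqref{e.Local} has
value $1$ and differential $0$ at $x$. For $s(x)\neq0$ it follows that
\begin{equation}\label{e.Diff}
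d_x\log\varphi_s=\re\frac{d_x(s/e)}{(s/e)(x)}.
\end{equation}
\end{para}

\begin{lemma}\label{l.Generic}
For almost every $s\in U$, each critical point $x$ of $\varphi_s$ on
$X\setminus X_s$ has the following properties.
\begin{enumerate}
\item It is non-degenerate.
\item The orthogonal projection $q$ of $s$ to $V_x$ is one-nodal, with
node $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding $g\in V_x$ to $s$ changes \eqref{e.Diff} by
$\re\bigl(d_x(g/e)/(s/e)(x)\bigr)$. Since $\calL$ is very ample, every real
cotangent vector at $x$ has this form. So $(x,s)\mapsto d_x\log\varphi_s$,
defined where $s(x)\neq0$, is transverse to the zero section of $T^*X$.
By parametric transversality, the same holds for $d\log\varphi_s$ for
almost every $s$.

(2) Since $s-q$ is a multiple of $e$, formula \eqref{e.Diff} shows that
$x$ is critical exactly when $d_x(q/e)=0$. This says that $(x,q)$ lies in
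\[
C=\{(x,q)\in X\times V: q\text{ vanishes to order at least $2$ at }x\}.
\]
Now $C$ is a vector bundle of rank $\dim V-2n-1$ over $X$, so it is
irreducible of dimension $\dim V-1$. By~\ref{p.Lef}, the pairs for which
$q$ is not one-nodal form a proper Zariski closed subset $C'\subset C$. If
(2) fails, then $s=q+e'$ with $(x,q)\in C'$ and $e'$ in the line
$V_x^\perp$. The triples $(x,q,e')$ of this kind form a finite union of
manifolds of real dimension at most $2(\dim V-2)+2$. Their image under the
smooth map $(x,q,e')\mapsto q+e'$ therefore has measure zero in $V$.
\end{proof}

We use Morse theory in the following form
\cite[Theorems 3.1 and 3.2, Remarks 3.3 and 3.4]{Mi}.

\begin{fact}\label{f.Morse}
Let $s$ be as in Lemma~\ref{l.Generic} and put $N_r=\{\varphi_s\leq r\}$.
Let $0<r<c<r'$, and suppose that $[r,r']$ contains no critical value other
than possibly $c$. Then $\rH_*(N_{r'},N_r)$ is free, with one generator
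for each critical point $x$ of value $c$, in degree equal to the index of
$x$. Up to sign, this generator is represented by any embedded disc of
that dimension, with boundary in $N_r$, on which $\varphi_s$ attains its
maximum only at $x$ and does so non-degenerately.
\end{fact}

To see the last assertion, let $\Sigma$ be the set of critical points of
value $c$. The gradient flow identifies $\rH_*(N_{r'},N_r)$ with
$\rH_*(N_c,N_c\setminus\Sigma)$, which is a sum of local groups. In
coordinates with $\varphi_s=c-|\xi|^2+|\eta|^2$, projection to the
$\xi$-space induces an isomorphism on the local group at $x$. On the disc
this projection is a local diffeomorphism at $x$, because the Hessian is
negative definite on the tangent space of the disc.

\begin{proof}[Proof of Theorem~\ref{t.Flat}]
Let $v$ be the flat lift. Choose $s$ as in Lemma~\ref{l.Generic}, close to
$f$, and $R>0$ such that the open ball $B(s,R)$ contains $f$ and lies in
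$\Omega$. Put $N_r=\{\varphi_s\leq r\}$.

Call $r>0$ \emph{good} if $v_s$ lies in the image of
$\rH^{2n}(X,N_r)\to\rH^{2n}(X,X_s)$. If $r$ is good, then so is every
smaller positive number, and $\zeta|_{N_r}=0$. Small $r$ are good, because
then $N_r$ lies in a tubular neighborhood of $X_s$. Let $c>0$ be the
supremum of the good numbers. If $c\geq R$, then some $r\geq\|s-f\|$ is
good. Since $X_f\subset N_r$ by \eqref{e.Sweep}, the theorem follows. We
assume that $c<R$ and find a good number larger than $c$.

Let $\Sigma$ be the finite, possibly empty, set of critical points of
value $c$. For $x\in\Sigma$ write
\[
s=q_x+c\,e_x,\qquad q_x\in V_x,\quad e_x\perp V_x,\quad\|e_x\|=1.
\]
By Lemma~\ref{l.Generic}, $q_x$ is one-nodal with node $x$. Choose
$0<\eps<\min(c,R-c)$ so small that \ref{p.Node} applies to every pair
$(q_x,e_x)$ and that $[c-\eps,c+\eps]$ contains no critical value other
than $c$. We obtain thimbles $\Delta_x$ with boundary in $X_{t_x}$, where
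$t_x=q_x+\eps e_x$. Put $r=c-\eps/2$ and $r'=c+\eps/2$. Then
$\|s-t_x\|=c-\eps<r$, so $\partial\Delta_x\subset X_{t_x}\subset N_r$.

\emph{The thimbles generate $\rH_{2n}(N_{r'},N_r)$.} In the coordinates
of~\ref{p.Node} we have $s/e_x=c-\sum z_j^2$. By \eqref{e.Local},
\[
\varphi_s\leq c-\sum z_j^2\quad\text{on }\Delta_x,
\]
with equality at $x$. So $\varphi_s|_{\Delta_x}$ attains its maximum only
at $x$, and non-degenerately. In particular $x$ has index at least $2n$.
By Fact~\ref{f.Morse}, the pair $(N_{r'},N_r)$ has no homology below
degree $2n$, and $\rH_{2n}(N_{r'},N_r)$ is generated by the $\Delta_x$
with $x$ of index $2n$.

\emph{The thimbles do not obstruct.} Since $r$ is good, there is a
$w\in\rH^{2n}(X,N_r)$ restricting to $v_s$. By \eqref{e.Sweep}, we can
restrict $w$ to $(X,X_t)$ for every $t\in B(s,r)\cap U$. This gives a
section of $\calR$ over $B(s,r)\cap U$ which agrees with $v$ at $s$. The
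set $B(s,r)\cap U$ is connected, being the complement of a proper analytic
subset of a ball. So the two sections agree throughout it, and
\[
w(\Delta_x)=v_{t_x}(\Delta_x)\qquad(x\in\Sigma).
\]
The circle $\{q_x+\lambda e_x:|\lambda|=\eps\}$ lies in $B(s,R)\cap U$,
where $v$ is defined. Thus $v_{t_x}$ is invariant under the monodromy
around it, and $v_{t_x}(\Delta_x)=0$ by Lemma~\ref{l.Thimble}.

It follows that $w$ maps to zero in the last term of the exact sequence
\[
\rH^{2n}(X,N_{r'})\to\rH^{2n}(X,N_r)\to\rH^{2n}(N_{r'},N_r)
=\Hom\bigl(\rH_{2n}(N_{r'},N_r),\ZZ\bigr).
\]
Hence $r'$ is good, contrary to the definition of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Order}]
By Proposition~\ref{p.Lift} and Theorem~\ref{t.Flat}, the singularity
$\sigma_{\ZZ,p}(\nu(\omega,\calL))$ vanishes if and only if $\zeta|_{X_p}$
does. Both are additive in $\omega$. Apply this equivalence to $m\omega$
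for each integer $m$.
\end{proof}

\begin{example}
The hypothesis on the vanishing homology cannot be dropped. Take
$X=\PP^1\times\PP^1$ and $\calL=\mathcal O(1,1)$, and let $\zeta$ be the
difference of the two rulings. The smooth members of $|\calL|$ are
rational curves, so the normal function is zero. But $\zeta$ has degrees
$1$ and $-1$ on the components of each singular member.
\end{example}

\section{The Hodge conjecture}\label{s.HC}

It remains to deduce Theorem~\ref{t.Main}. The two lemmas below go back to
Thomas \cite{Th} and to a remark of Totaro recorded there. See also
\cite[Remarks~2.11]{Sa} and \S4 of the arXiv version of \cite{dCM}. In the
first lemma we use the complete linear system instead of a pencil, which
avoids a correction term from the base locus.

\begin{para}\label{p.Pairing}
Let $Y$ be a smooth projective variety of dimension $m$. Write
$\Alg^kY\subset\Hodge^kY\subset\rH^{2k}(Y,\QQ)$ for the spaces of
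algebraic classes and of Hodge classes. Hard Lefschetz and the
Hodge--Riemann relations show that the cup product pairing of $\Hodge^kY$
with $\Hodge^{m-k}Y$ is perfect. Hence $\Alg^kY=\Hodge^kY$ if and only if
no non-zero class in $\Hodge^{m-k}Y$ is orthogonal to $\Alg^kY$.
\end{para}

\begin{lemma}\label{l.OffMiddle}
Assume the Hodge conjecture in dimensions less than $m=\dim Y$. Then
$\Alg^kY=\Hodge^kY$ whenever $2k\neq m$.
\end{lemma}

\begin{proof}
By hard Lefschetz we may suppose that $2k<m$, and the case $k=0$ is
trivial. Let $P$ be a very ample complete linear system on $Y$, let
$\yy\subset Y\times P$ be the universal hypersurface, and let
$P^\circ\subset P$ parametrize its smooth fibers $Y_t$. Let
$\alpha\in\Hodge^kY$. For each $t\in P^\circ$, the hypothesis gives a
relation
\begin{equation}\label{e.Rel}
\alpha|_{Y_t}=a_1[Z_1]+\dots+a_l[Z_l]
\end{equation}
with $a_i\in\QQ$ and $Z_i\subset Y_t$ of codimension $k$.

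The tuple $(t,Z_1,\dots,Z_l)$ lies on an irreducible component $A$ of the
$l$-fold fiber power of the relative Hilbert scheme of $\yy$ over
$P^\circ$. Cycle classes are locally constant in flat families, so
\eqref{e.Rel} holds at every point of $A$. There are only countably many
choices of $(A,a_1,\dots,a_l)$, and each $A$ is projective over $P^\circ$.
By Baire's theorem, one of the $A$ so obtained maps onto $P^\circ$.

Choose a closed subvariety $A'\subset A$ which is generically finite over
$P^\circ$, of degree $d>0$. Push the universal cycle $\sum a_iZ_i$ over
$A'$ forward to $\yy|_{P^\circ}$ and take its closure. This gives
$\theta\in\Alg^k\yy$ with $\theta|_{Y_t}=d\cdot\alpha|_{Y_t}$ for general
$t$.

The projection $\pr:\yy\to Y$ is a projective bundle, and its relative
hyperplane class $H$ is pulled back from $P$. By the projective bundle
formula for Chow groups \cite[Theorem~3.3]{Fu},
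$\theta=\sum_j\pr^*\theta_j\cup H^j$ with $\theta_j\in\Alg^{k-j}Y$. Since
$H$ vanishes on $Y_t$, we get $\theta_0|_{Y_t}=d\cdot\alpha|_{Y_t}$. As
$2k\leq m-1$, weak Lefschetz gives $\alpha=\theta_0/d$.
\end{proof}

\begin{lemma}\label{l.Divisor}
Assume the Hodge conjecture in dimensions less than $2n=\dim X$. If
$\zeta\in\Hodge^nX$ is orthogonal to $\Alg^nX$, then $\zeta$ vanishes in
$\rH^{2n}(D,\QQ)$ for every hypersurface $D\subset X$.
\end{lemma}

\begin{proof}
Let $\widetilde D$ be the disjoint union of resolutions of the components
of $D$. By the projection formula, the pull-back of $\zeta$ to
$\widetilde D$ is a Hodge class orthogonal to all $n$-dimensional cycles.
It is zero by the hypothesis and~\ref{p.Pairing}. Now apply
\cite[Proposition~8.2.7]{De}: if $X$ is smooth, $D\subset X$ is proper,
and $\widetilde D\to D$ is surjective with $\widetilde D$ smooth and
proper, then the maps from $\rH^*(X,\QQ)$ to $\rH^*(D,\QQ)$ and to
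$\rH^*(\widetilde D,\QQ)$ have the same kernel.
\end{proof}

The next two statements are the two directions of Theorem~\ref{t.Main}.

\begin{theorem}
If the Hodge conjecture holds for $X$, then Conjecture~\ref{c.Main} holds
for $(X,\calL)$.
\end{theorem}

\begin{proof}
Let $\zeta$ be a non-torsion primitive Hodge class. By~\ref{p.Pairing}
there is an $n$-dimensional subvariety $Z\subset X$ with
$\int_Z\zeta\neq0$. For large $k$, some member $X_p$ of $|\calL^k|$
contains $Z$, and then $\zeta|_{X_p}$ is non-torsion. By
Lemma~\ref{l.Ample}, Theorem~\ref{t.Order} applies to $\calL^k$ for large
$k$. It shows that $\sigma_{\ZZ,p}(\nu(\omega,\calL^k))$ is non-torsion
for any Deligne class $\omega$ lifting $\zeta$.
\end{proof}

\begin{theorem}
If Conjecture~\ref{c.Main} holds for all pairs $(X,\calL)$, then the Hodge
conjecture holds for all smooth projective complex varieties.
\end{theorem}

\begin{proof}
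We use induction on the dimension, starting from the trivial case of a
point. By Lemma~\ref{l.OffMiddle} and~\ref{p.Pairing}, it is enough to
take $X$ of dimension $2n\geq2$ and $\zeta\in\Hodge^nX$ orthogonal to
$\Alg^nX$, and to show that $\zeta=0$.

Fix a very ample $\calL$. By Lemma~\ref{l.Divisor}, $\zeta$ vanishes
rationally on every hypersurface. Applying this to a smooth member of
$|\calL|$ gives $c_1(\calL)\cup\zeta=0$. Hence a positive multiple of
$\zeta$ is the image of a primitive integral Hodge class $\zeta'$.

Let $\omega$ be any Deligne class lifting $\zeta'$, let $k\geq1$, and let
$p\in|\calL^k|$. The class $\zeta'|_{X_p}$ is killed by some integer
$m>0$. Proposition~\ref{p.Lift}(1), applied to $m\omega$, shows that $m$
also kills $\sigma_{\ZZ,p}(\nu(\omega,\calL^k))$. So $\zeta'$ is singular
on no $|\calL^k|$. By Conjecture~\ref{c.Main} it is torsion, and therefore
$\zeta=0$.
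\end{proof}

\end{document}
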